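\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}
\newcommand\C{\mathbb C}
\newcommand\M{\mathcal M}
\newcommand\Orb{\mathcal O}
\newcommand\eps{\varepsilon}
\newcommand\p{\mathbf p}
\newcommand\sv{\mathrm s}
\newcommand\supp{\operatorname{supp}}

\begin{document}

\title[Similarity orbits of commuting operators]{Closed similarity orbits of commuting operators in a II$_1$ factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a tuple of commuting operators in a II$_1$ factor whose joint Brown measure gives no mass to pluripolar sets. We determine the bounded strong limits of tuples similar to $S$: they are the commuting tuples $T$ whose Fuglede--Kadison determinants satisfy $\Delta(p(T))\ge\Delta(p(S))$ for all polynomials $p$. The joint Brown measure is therefore a complete invariant for approximate similarity of such tuples. It follows that any number of almost commuting matrices with such a limit are close, in the normalized Hilbert--Schmidt norm, to simultaneously diagonalizable matrices of the same size. We also answer a question of Charlesworth, Dykema, Sukochev and Zanin about Taylor's functional calculus.
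\end{abstract}

\maketitle

\section{Introduction and statement of main results}

Commuting matrices with distinct joint eigenvalues are determined by those eigenvalues up to simultaneous similarity. This paper is about the corresponding statement in a II$_1$ factor.

Let $\M$ be a von Neumann algebra with a normal faithful tracial state $\tau$, and let $\Delta$ be its Fuglede--Kadison determinant. For a commuting tuple $T=(T_1,\dots,T_d)$ in $\M$, the role of the joint eigenvalues is played by the \emph{joint Brown measure} $\nu_T$ on $\C^d$. Schultz \cite{S} introduced it, building on work of Brown \cite{B} and of Haagerup and Schultz \cite{HS}. Charlesworth, Dykema, Sukochev and Zanin \cite{CDSZ} used it to put $T$ in upper triangular form and proved that it is a similarity invariant. We ask how much of $T$ it remembers.

The \emph{closed similarity orbit} $\Orb(S)$ of a commuting tuple $S$ is the set of strong limits of norm-bounded sequences
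\[
W_nSW_n^{-1}=(W_nS_1W_n^{-1},\dots,W_nS_dW_n^{-1}),\qquad W_n\in\M\text{ invertible}.
\]
Its members are commuting tuples. A measure on $\C^d$ is \emph{non-pluripolar} if it vanishes on $\{\varphi=-\infty\}$ for every plurisubharmonic (psh) function $\varphi\not\equiv-\infty$. Examples are the measures that are absolutely continuous on $\C^d$, on $\mathbb R^d$ or on the torus $\mathbb T^d$.

\begin{thm}\label{main}
Let $S$ and $T$ be commuting $d$-tuples in a II$_1$ factor, and suppose that $\nu_S$ is non-pluripolar. The following are equivalent.
\begin{enumerate}[(a)]
\item $T\in\Orb(S)$.
\item $\Delta(p(S))\le\Delta(p(T))$ for every $p\in\C[z_1,\dots,z_d]$.
\item $\int\varphi\,d\nu_S\le\int\varphi\,d\nu_T$ for every psh function $\varphi$ on $\C^d$.
\end{enumerate}
If these hold and all $S_i,T_i$ are contractions, then the $W_n$ can be chosen with $\limsup_n\|W_nS_iW_n^{-1}\|\le1$ for all $i$.
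\end{thm}

For example, the closed similarity orbit of $d$ independent commuting Haar unitaries consists of the commuting tuples $T$ for which $\Delta(p(T))$ is at least the Mahler measure of $p$, for every $p$.

\begin{cor}\label{complete}
Let $T$ be a commuting tuple in a II$_1$ factor with $\nu_T$ non-pluripolar.
\begin{enumerate}[(a)]
\item A commuting tuple $S$ has $\Orb(S)=\Orb(T)$ if and only if $\nu_S=\nu_T$.
\item $T$ is a bounded strong limit of tuples similar to commuting normal tuples with finite spectrum.
\end{enumerate}
\end{cor}

For one operator on Hilbert space, the norm closure of a similarity orbit was described by Apostol, Herrero and Voiculescu \cite{AHV}, while most orbits are strongly dense \cite{HNRR}. In a II$_1$ factor, it is known from the work of Haagerup and Schultz that an operator can be moved by similarities toward a normal one (see the discussion in \cite{DS}). The main point here is the opposite passage, from the normal tuple back to $T$. It has no matrix counterpart, because the orbit of a diagonalizable matrix tuple is closed. Moreover, although commuting pairs of matrices are limits of diagonalizable pairs \cite{MT}, longer commuting tuples need not be \cite{Gu}.

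Rosenthal \cite{Ro} asked whether almost commuting matrices are near commuting ones. For the normalized Hilbert--Schmidt norm $\|\cdot\|_2$, with bounds independent of dimension, the answer is positive for normal matrices (see \cite{Gl,BK} and their references) and for pairs with one normal member \cite[Remark 1.1]{I}. It is negative if commutation with adjoints is also required \cite{I}. The next result allows any number of matrices, none of them normal.

\begin{thm}\label{matrices}
Let $A^{(n)}$ be $d$-tuples of $n\times n$ contractions such that $\|[A_i^{(n)},A_j^{(n)}]\|_2\to0$ for all $i,j$. Suppose that they converge in $*$-moments to a tuple $T$ with $\nu_T$ non-pluripolar. Then there are simultaneously diagonalizable $d$-tuples $B^{(n)}$ of $n\times n$ contractions with $\|A_i^{(n)}-B_i^{(n)}\|_2\to0$ for all $i$, whose empirical joint eigenvalue distributions converge to $\nu_T$.
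\end{thm}

The last assertion is a several-variable relative of \'Sniady's regularization theorem \cite{Sn}. Our tools also answer Questions 11.6 and 11.7 of \cite{CDSZ}. The projections $P(T:X)$ and the algebra $\mathcal D$ below are recalled in \S\ref{brown} and Section \ref{sec:taylor}.

\begin{thm}\label{taylor}
Let $T$ be a commuting tuple in any $(\M,\tau)$. Let $h=(h_1,\dots,h_l)$ be holomorphic near the Taylor spectrum of $T$, and define $h(T)$ by Taylor's calculus. Then
\[
\nu_{h(T)}=h_*\nu_T,\qquad P(h(T):X)=P(T:h^{-1}(X))\quad(X\subseteq\C^l\text{ Borel}).
\]
If $l=1$ and $N$ is the conditional expectation of $h(T)$ onto the algebra $\mathcal D$ of a continuous spectral ordering for $T$, then $\nu_N=\nu_{h(T)}$ and $\nu_{h(T)-N}=\delta_0$.
\end{thm}

The hypothesis in Theorem \ref{main} cannot simply be deleted. For $N$ normal, the pairs $S=(1\otimes N,0)$ and $T=(1\otimes N,e_{12}\otimes1)$ in $M_2(\C)\otimes\M$ have the same joint Brown measure, but $T\notin\Orb(S)$. We do not determine $\Orb(S)$, or decide Rosenthal's question, when the measure charges a pluripolar set.

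To compare $T$ with a normal tuple $N$, we apply all polynomials of degree at most $k$ to a subspace, once using $N$ and once using $T$. The resulting map intertwines the two tuples except in the highest degrees. Spaces of this kind were used by Elek and Grabowski \cite{EG} for the rank metric. The difficulty here is to control norms. We show that the map can be made subexponentially well conditioned on most of the space. A renorming in the manner of Rota \cite{R} then removes the large norms at the top degrees.

Section \ref{sec:prelim} collects background. Section \ref{sec:split} contains two decompositions of a commuting tuple, and Section \ref{sec:renorm} contains the renorming. Section \ref{sec:nodes} constructs interpolation nodes, which are used in Section \ref{sec:back} to pass from $N$ to $T$. Theorems \ref{main} and \ref{matrices} are proved in Section \ref{sec:proofs}, and Theorem \ref{taylor} in Section \ref{sec:taylor}.

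\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
The algebra $\M$ acts on $L^2(\M,\tau)$, and $\|X\|_r=\tau(|X|^r)^{1/r}$. On bounded sets, strong convergence is convergence in $\|\cdot\|_2$. The norm or $2$-norm of a tuple is the maximum over its entries, and $T^\alpha=T_1^{\alpha_1}\cdots T_d^{\alpha_d}$. We say that $X$ is \emph{bounded below by $c$ on a projection $q$} if $\|X\xi\|\ge c\|\xi\|$ whenever $q\xi=\xi$.

The \emph{$r$-grid} is the standard partition of $\C^d$ into half-open cubes of side $r$. A cube $C$ has center $t_C$, and $C^+$ is the closed polydisk of radius $2r$ about $t_C$. Cubes of measure zero for the measure under discussion are ignored.

A \emph{normal tuple} is a tuple of commuting normal operators. Its joint Brown measure is its spectral distribution. In a II$_1$ factor, every compactly supported probability measure is the distribution of a normal tuple. Two normal tuples with the same distribution are approximately unitarily equivalent in norm. If a bounded sequence of normal tuples converges in distribution to a normal tuple, then suitable unitary conjugates converge to it in $\|\cdot\|_2$. Both facts follow by matching the spectral projections of small cubes.

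\subsection{Brown measures}\label{brown}
We use the following results.
\begin{enumerate}[(B1)]
\item \cite[Theorems 6.6, 7.1]{S} For every polynomial $p$, $\log\Delta(p(T))=\int\log|p|\,d\nu_T$. These identities determine $\nu_T$.
\item \cite[6.6, 6.9--6.11]{CDSZ} For Borel $X\subseteq\C^d$ there are $T$-hyperinvariant projections $P(T:X)$ of trace $\nu_T(X)$. They turn countable unions and intersections into joins and meets. The projection $P(T:X)$ is the largest invariant projection on which the joint Brown measure is concentrated in $X$. If $X_1\subseteq X_2$, the compression of $T$ to $P(T:X_2)-P(T:X_1)$ has as joint Brown measure the normalized restriction of $\nu_T$ to $X_2\setminus X_1$. The measure $\nu_{T^*}$ is the image of $\nu_T$ under complex conjugation.
\item \cite[Theorem 8.1]{HS} For $X\in\M$, the distribution of $|X^n|^{1/n}$ converges weakly to the image of $\nu_X$ under $z\mapsto|z|$.
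\end{enumerate}

\subsection{Singular numbers}
From \cite[2.5, 4.2, 4.7, 4.9]{FK} we use the inequality $\sv_{t+t'}(XY)\le\sv_t(X)\sv_{t'}(Y)$ for singular numbers, H\"older's inequality for all positive exponents, and the subadditivity of $X\mapsto\|X\|_r^r$ ($r\le1$) and of $X\mapsto\tau(\log(1+|X|))$.

\subsection{Plurisubharmonic functions}
We use the following results.
\begin{enumerate}[(P1)]
\item \cite[3.2.12, 3.2.13]{Ho} A sequence of psh functions that is locally bounded above, and does not tend to $-\infty$ locally uniformly, has a subsequence converging in $L^1_{\rm loc}$ to a psh function. If $v_k\to v$ in this way, then $\limsup v_k\le v$, with equality almost everywhere, and $\limsup\max_Kv_k\le\max_Kv$ for compact $K$.
\item \cite[Theorem 7.1]{BT} The supremum of a family of psh functions that is locally bounded above equals its upper regularization outside a pluripolar set.
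\item \cite{Br,Si} A continuous psh function on an open polydisk is, on compact subsets, a uniform limit of functions $\frac1l\max_{a\le n}\log|p_a|$. The $p_a$ are holomorphic and hence can be taken to be polynomials.
\item \cite{Po,BS} Let $f$ be bounded and continuous on a domain $\Omega$. Then $\hat f(x)=\inf_g\int_{\mathbb T}f(g(\zeta))\,d\zeta$ is psh, where $g$ runs over maps into $\Omega$, holomorphic near the closed unit disk, with $g(0)=x$. Here $d\zeta$ is Haar measure.
\end{enumerate}

\begin{lemma}\label{order}
Let $\mu,\nu$ be compactly supported probability measures such that $\int\log|p|\,d\mu\le\int\log|p|\,d\nu$ for all polynomials $p$. Then $\int\varphi\,d\mu\le\int\varphi\,d\nu$ for every $\varphi$ that is psh on an open polydisk containing both supports. If $\mu$ is non-pluripolar, then so is $\nu$.
\end{lemma}
\begin{proof}
The mean of $\log|\sum_{a\le n}\zeta_ap_a^j|$ over $\zeta\in\mathbb T^n$ lies between $j\max_a\log|p_a|$ and the same quantity plus $\log n$. Average the hypothesis, divide by $j$ and let $j\to\infty$. This gives the inequality for $\max_a\log|p_a|$. By (P3) it holds for continuous psh functions, and by mollification and monotone convergence it holds for all of them. Applying it to $\max(\varphi/t,-1)$ and letting $t\to\infty$ gives $\nu\{\varphi=-\infty\}\le\mu\{\varphi=-\infty\}$.
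\end{proof}

\section{Splitting and triangularizing a commuting tuple}\label{sec:split}

\begin{lemma}\label{quasi}
If $T,R$ are commuting tuples and $TV=VR$ for an injective $V\in\M$, then $\nu_T=\nu_R$.
\end{lemma}
\begin{proof}
Let $X=p(T)$ and $Y=p(R)$. As $\M$ is finite, $V$ has an inverse affiliated with $\M$, and $X^n=VY^nV^{-1}$. Hence $\sv_{t+\eps}(X^n)\le\|V\|\sv_\eps(V^{-1})\sv_t(Y^n)$, and likewise with $X$ and $Y$ exchanged. So $|X^n|^{1/n}$ and $|Y^n|^{1/n}$ have the same limit distribution. By (B3), $\Delta(X)=\Delta(Y)$. Now use (B1).
\end{proof}

\begin{lemma}\label{rota}
Suppose that $X\in\M$ and that $\supp\nu_X$ lies in the open unit disk. Then there is an injective contraction $V\in\M$ such that each $Y\in\M$ commuting with $X$ satisfies $YV=V\tilde Y$ for a unique $\tilde Y\in\M$. Moreover, $\|\tilde Y\|\le\|Y\|$ and $\|\tilde X\|\le1$.
\end{lemma}
\begin{proof}
Put $G_n=\sum_{j<n}X^{*j}X^j$ and let $Z$ be the decreasing limit of $G_n^{-1}$. We have $Y^*G_nY\le\|Y\|^2G_n$ and $X^*G_nX\le G_{n+1}$. Equivalently, $YG_n^{-1}Y^*\le\|Y\|^2G_n^{-1}$ and $XG_{n+1}^{-1}X^*\le G_n^{-1}$. Thus $YZY^*\le\|Y\|^2Z$ and $XZX^*\le Z$. By Douglas' factorization lemma, $V=Z^{1/2}$ will do, provided that the kernel projection $q$ of $Z$ is zero.

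Fix $l$. Let $G_n'$ and $Z'$ be formed in the same way from $B=X^l$. Since $G_{ln}\le(\sum_{j<l}\|X\|^{2j})G_n'$, the operator $Z'$ is dominated by a multiple of $Z$. Hence $Z'\le1-q$. Using $G_{n+1}'=1+B^*G_n'B$, we get
\[
\Delta(G_n')\le\Delta(G_{n+1}')=\Delta\big(1+G_n'^{1/2}BB^*G_n'^{1/2}\big)=\Delta(G_n')\,\Delta(G_n'^{-1}+BB^*).
\]
Choose $\theta<1$ with $\supp\nu_X\subseteq\{|z|<\theta\}$. Letting $n\to\infty$ shows that
\[
A_l=1-q+X^lX^{*l}+\theta^{2l}
\]
satisfies $\Delta(A_l)\ge1$.

Let $e_l=1_{(\theta^{2l},\infty)}(X^lX^{*l})$. By (B3) for $X^*$, $\tau(e_l)\to0$. With $c=\max(1,\|X\|)$ we have $\|A_l\|\le3c^{2l}$. The compression of $A_l$ to $1-e_l$ has norm at most $3$, and its compression to $q\wedge(1-e_l)$ has norm at most $2\theta^{2l}$. If $q\ne0$, the minimax principle gives, for large $l$,
\[
\log\Delta(A_l)\le\log3+2l\big(\tau(e_l)\log c+(\tau(q)-\tau(e_l))\log\theta\big)<0,
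\]
a contradiction.
\end{proof}

\begin{lemma}\label{cube}
Let $T$ be a commuting tuple with $\nu_T$ concentrated in a cube $C$ of the $r$-grid. There are a positive injective contraction $V\in\M$ and a commuting tuple $R$ such that $TV=VR$, $\|R\|\le\|T\|$ and $\|R-t_C\|\le r$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{rota} to $(T_1-t_{C,1})/r$, then to the second entry of the resulting tuple, and so on. Joint Brown measures are preserved by Lemma \ref{quasi}. Commutativity is preserved because $Y\mapsto\tilde Y$ is multiplicative, and bounds already obtained persist because it is contractive. The product of the intertwiners has the form $Vu$ with $V\ge0$ and $u$ unitary. Conjugate the final tuple by $u$.
\end{proof}

\begin{prop}\label{split}
Let $T$ be a commuting tuple in a II$_1$ factor $\M$ and let $r>0$. There are an injective contraction $V\in\M$, a commuting tuple $R$, and mutually orthogonal projections $z_C$, indexed by the $r$-grid and commuting with $R$, such that
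\[
TV=VR,\quad\|R\|\le\|T\|,\quad\tau(z_C)=\nu_T(C),\quad\|(R-t_C)z_C\|\le r.
\]
The joint Brown measure of $Rz_C$ in $z_C\M z_C$ is the normalized restriction of $\nu_T$ to $C$.
\end{prop}
\begin{proof}
Apply Lemma \ref{cube} in the corner of $P(T:C)$ to obtain $V_C$ and $R_C$. Choose partial isometries $u_C$ with $u_Cu_C^*=P(T:C)$ whose initial projections $z_C$ are orthogonal. Put $R=\sum u_C^*R_Cu_C$, and let $V$ be a small positive multiple of $\sum V_Cu_C$. The range projection of $V$ is $\bigvee P(T:C)=1$, so $V$ is injective. The last assertion follows from (B2) and Lemma \ref{quasi}.
\end{proof}

\begin{prop}\label{schur}
Let $R$ be a commuting tuple and let $\delta>0$. There are orthogonal projections $f_1,\dots,f_J$ with sum $1$, and cubes $C_1,\dots,C_J$ of the $\delta$-grid, such that $\sum_{C_j=C}\tau(f_j)=\nu_R(C)$ for each $C$ and
\[
\Big\|R-\sum_jt_{C_j}f_j-\sum_{j<j'}f_jRf_{j'}\Big\|_2\le3\delta.
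\]
\end{prop}
\begin{proof}
Enumerate the cubes and take the chain of projections $P(R:\cdot)$ of the initial unions. The tuple $R$ is upper triangular for this chain. By (B2), it suffices to treat each diagonal block, so we may assume that $\nu_R$ is concentrated in one cube $C$.

Put $Y=R-t_C$. Lemma \ref{cube} gives $YV=V\tilde Y$ with $\|\tilde Y\|\le\delta$. Let $E_a=1_{(2^{-a-1},2^{-a}]}(V)$ for $a\ge0$. If $a\ge b$, then
\[
\|E_aY_iE_b\|_2\le2^{-a}2^{b+1}\|E_a\tilde Y_iE_b\|_2\le2\|E_a\tilde Y_iE_b\|_2 .
\]
So $\|\sum_{a\ge b}E_aYE_b\|_2\le2\delta$. Take the projections $E_0,\dots,E_{a_0-1},\sum_{a\ge a_0}E_a$ with $a_0$ large.
\end{proof}

\section{Renorming}\label{sec:renorm}

For commuting tuples of contractions, write $S\leadsto T$ if for every $\eps>0$ some tuple $B$ similar to $S$ has $\|B\|\le1+\eps$ and $\|B-T\|_2\le\eps$. For fixed $S$, the set of such $T$ is $\|\cdot\|_2$-closed and invariant under unitary conjugation.

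\begin{lemma}\label{renorm}
Let $0<\eps\le1$. Let $X$ be a commuting tuple whose entries have spectral radius at most $1$, let $T$ be any tuple with $\|T\|\le1+\eps$, and let $q$ be a projection. Suppose that
\[
\|(X_i-T_i)X^\alpha q\|_2\le\eta(1+\eps)^{|\alpha|}\qquad\text{for all }i,\alpha.
\]
Then some tuple $B$ similar to $X$ satisfies
\[
\|B\|\le1+3\eps,\qquad\|B-T\|_2\le c\eta+6\tau(1-q)^{1/2},
\]
where $c$ depends only on $\eps$ and $d$.
\end{lemma}
\begin{proof}
Put $a=(1+\eps)^2$ and
\[
H=(1+\eps^{-1})\sum_i(X_i-T_i)^*(X_i-T_i),\qquad Y=\sum_\alpha a^{-2|\alpha|}(X^\alpha)^*HX^\alpha .
\]
The series converges in norm. We have $X_i^*X_i\le(1+\eps)^3+H$ and $X_i^*YX_i\le a^2(Y-H)$, so $X_i^*(1+Y)X_i\le a^2(1+Y)$. Therefore $B=GXG^{-1}$, with $G=(1+Y)^{1/2}$, has norm at most $a\le1+3\eps$.

The hypothesis gives $\|Y^{1/2}q\|_2\le c'\eta$, with $c'$ depending only on $\eps$ and $d$. Also $(G-1)^2\le Y$ and
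\[
(B_i-X_i)q=(G-1)X_iq-B_i(G-1)q.
\]
Each term on the right has $2$-norm at most $a\|Y^{1/2}q\|_2$. Hence $\|(B_i-T_i)q\|_2\le(2ac'+1)\eta$. On $1-q$ use $\|B_i-T_i\|\le6$.
\end{proof}

\begin{lemma}\label{criterion}
Let $S,T$ be commuting tuples of contractions, let $0<\eps\le1$ and $0<\eta\le\frac12$. Suppose that $W\in\M$ is bounded below by $1$ on a projection $q$, and that
\[
\|(T^\alpha W-WS^\alpha)q\|\le\eta(1+\eps)^{|\alpha|}\qquad\text{for all }\alpha.
\]
Then some tuple $B$ similar to $S$ has $\|B\|\le1+3\eps$ and $\|B-T\|_2\le18c\eta+6\tau(1-q)^{1/2}$, with $c$ as in Lemma \ref{renorm}.
\end{lemma}
\begin{proof}
Write $W=u|W|$ with $u$ unitary, and put $W'=u(|W|+\eta)$ and $X=W'SW'^{-1}$. Then $W'$ is bounded below by $\frac12$ on $q$ and satisfies the hypothesis with $3\eta$ in place of $\eta$. The range projection $q'$ of $W'q$ has the same trace as $q$, and $\|(T^\alpha-X^\alpha)q'\|\le6\eta(1+\eps)^{|\alpha|}$. Since
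\[
(X_i-T_i)X^\alpha=(X_iX^\alpha-T_iT^\alpha)-T_i(X^\alpha-T^\alpha),
\]
Lemma \ref{renorm} applies with $q'$ and $18\eta$.
\end{proof}

\begin{lemma}\label{trans}
If $S\leadsto R$ and $R\leadsto T$, then $S\leadsto T$.
\end{lemma}
\begin{proof}
Choose $R'=WRW^{-1}$ with $\|R'\|\le1+\eps$ and $\|R'-T\|_2\le\eps$. Choose tuples $S^{(n)}$ similar to $S$ with $\|S^{(n)}\|\le1+\eps$ and $\|S^{(n)}-R\|_2\to0$. Then $X=WS^{(n)}W^{-1}$ satisfies $\|X^\alpha\|\le\|W\|\|W^{-1}\|(1+\eps)^{|\alpha|}$ and tends to $R'$ in $\|\cdot\|_2$. Apply Lemma \ref{renorm} to $X$ and $R'$ with $q=1$ and $n$ large.
\end{proof}

\begin{prop}\label{down}
Let $S$ be a commuting tuple of contractions in a II$_1$ factor, and let $N$ be a normal tuple with distribution $\nu_S$. Then $S\leadsto N$.
\end{prop}
\begin{proof}
Apply Proposition \ref{split} to $S^*$. This gives $V^*S=R^*V^*$, with $V^*$ injective. Large multiples of $V^*$ are bounded below by $1$ on projections of trace close to $1$, so $S\leadsto R^*$ by Lemma \ref{criterion}. The tuple $R^*$ is within $r$ of $\sum\overline{t_C}z_C$, which by (B2) is within $r$ of a unitary conjugate of $N$. Let $r\to0$.
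\end{proof}

\section{Interpolation nodes for a non-pluripolar measure}\label{sec:nodes}

In this section, $\nu$ is a non-pluripolar probability measure on the closed unit polydisk. Let $\mathcal P_k$ be the space of polynomials of total degree at most $k$, and let $m=\binom{k+d}d$ be its dimension. For a basis $p_1,\dots,p_m$, let $\p=(p_1,\dots,p_m)$, write $|\p|$ for its Euclidean length, and put $\hat\p=\p/|\p|$.

The first lemma is the standard existence of a balanced basis; see \cite{BLY,Do}.

\begin{lemma}\label{balanced}
There is a basis of $\mathcal P_k$ such that $\int\hat p_a\overline{\hat p_b}\,d\nu=\delta_{ab}/m$.
\end{lemma}
\begin{proof}
Start with any basis, and consider $F(A)=\int\log|A\hat\p|\,d\nu$ on $SL_m(\C)$. The measure $\nu$ vanishes on algebraic hypersurfaces. By compactness, there is $c\in(0,1)$ with $\nu\{|\langle\hat\p,\xi\rangle|<c\}\le1/(2m)$ for every unit vector $\xi$. If $\xi$ is a top right singular vector of $A$, then
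\[
|A\hat\p|\ge\max\big(\|A\|\,|\langle\hat\p,\xi\rangle|,\ \|A\|^{1-m}\big).
\]
Hence $F(A)\ge\frac12\log\|A\|+\log c$, and $F$ attains its minimum. At a minimum, differentiation along $e^{tH}A$ for traceless self-adjoint $H$ shows that the basis $A\p$ has the required property.
\end{proof}

We fix such a basis for each $k$. For $x=(x_1,\dots,x_m)\in(\C^d)^m$, let $\Phi(x)$ be the matrix with rows $\hat\p(x_b)$. The nodes come from the associated determinantal ensemble, as in \cite{Be}.

\begin{lemma}\label{nodes}
There is a probability measure $\Pi$ on $(\C^d)^m$, with all $m$ marginals equal to $\nu$, such that $\Pi\{\|\Phi^{-1}\|\le m^2\}\ge1-m^{-2}$.
\end{lemma}
\begin{proof}
Take $d\Pi=\frac{m^m}{m!}|\det\Phi|^2\,d\nu^{\otimes m}$. The functions $\sqrt m\,\hat p_a$ are orthonormal. Expanding the determinant shows that $\Pi$ is a probability measure and that each marginal is $|\hat\p|^2\,d\nu=d\nu$.

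Let $d_b$ be the distance from row $b$ to the span of the other rows. Given the other points, $x_b$ has law $m\,d_b^2\,d\nu$. So $\int d_b^{-2}\,d\Pi\le m$. Since $\|\Phi^{-1}\|^2\le\sum_bd_b^{-2}$, we get $\int\|\Phi^{-1}\|^2\,d\Pi\le m^2$. Apply Markov's inequality.
\end{proof}

The next lemma is the only place where we need more than the vanishing of $\nu$ on hypersurfaces. The convexity argument in its proof is Cegrell's \cite[Lemma 5.2]{Ce}. Given a grid, put $M_C=\max_{C^+}|\p|$, and let $C(x)$ be the cube containing $x$.

\begin{lemma}\label{growth}
Let $\eps,\gamma>0$. There is $r>0$ such that, for the $r$-grid and infinitely many $k$,
\[
\nu\big\{x:|\p(x)|\ge e^{-\gamma k}M_{C(x)}\big\}\ge1-\eps.
\]
\end{lemma}
\begin{proof}
Let $v_k$ be $\frac1k\log|\p|$ minus its maximum on the closed unit polydisk. It is psh, and $v_k(z)\le\log^+\max_i|z_i|$ by the maximum principle on complex lines. By (P1) we may pass to a subsequence converging in $L^1_{\rm loc}$ to a psh function $v$. This function is finite $\nu$-almost everywhere.

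We claim that $v_k\to v$ in $\nu$-measure. Fix $t>0$, and put $u_k=\max(v_k,-t)$ and $u=\max(v,-t)$. Let $g$ be a weak cluster point of $(u_k)$ in $L^2(\nu)$. There are convex combinations $w_j$ of $\{u_k:k\ge j\}$ converging to $g$ $\nu$-almost everywhere. They also converge to $u$ in $L^1_{\rm loc}$. The regularizations of $\sup_{j\ge J}w_j$ decrease to a psh function, which equals $u$ almost everywhere by (P1), and hence everywhere. By (P2), $\limsup w_j=u$ off a pluripolar set. So $g=u$ in $L^2(\nu)$, and $\int u_k\,d\nu\to\int u\,d\nu$. Together with $\limsup u_k\le u$, this gives $u_k\to u$ in $L^1(\nu)$. As $t$ was arbitrary, the claim follows.

Since $v$ is upper semicontinuous, for small $r$ we have $\max_{C(x)^+}v\le v(x)+\gamma/3$ outside a set of measure $\eps/2$. Fix such an $r$. For large $k$ in the subsequence, (P1) gives $\max_{C^+}v_k\le\max_{C^+}v+\gamma/3$ for each of the finitely many cubes. By the claim, $v\le v_k+\gamma/3$ outside a set of measure $\eps/2$. Add the three inequalities.
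\end{proof}

\section{Recovering a tuple from its joint Brown measure}\label{sec:back}

\begin{thm}\label{up}
Let $T$ be a commuting tuple of contractions in a II$_1$ factor $\M$, with $\nu=\nu_T$ non-pluripolar. Then $N\leadsto T$ for every normal tuple $N$ with distribution $\nu$.
\end{thm}
\begin{proof}
Fix $0<\eps<1/10$. All normal tuples with distribution $\nu$ are approximately unitarily equivalent in norm, so we are free to choose $N$ in the course of the proof. Put
\[
\beta=\eps/d,\qquad\gamma=\tfrac12\beta\log(1+\eps).
\]
Let $r$ be given by Lemma \ref{growth} for $\eps$ and $\eps\gamma$, and let $V,R,z_C$ be given by Proposition \ref{split} for this $r$. Choose $c_0>0$ and a projection $e$ of trace at least $1-\eps$ on which $V$ is bounded below by $c_0$. None of these depends on $k$, which from now on is a large integer from Lemma \ref{growth}. Put $\sigma=e^{-\gamma k}$. A last parameter $\delta$ will be chosen small in terms of $k$.

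\smallskip
\emph{Step 1: the normal model.}
Write $\M=M_m(\C)\otimes\M_0$, with matrix units $e_{ab}$. Embed $L^\infty(\Pi)$ in $\M_0$, preserving the trace, and put $N=\operatorname{diag}(x_1,\dots,x_m)$. This is a normal tuple with distribution $\nu$. Let $g\in1\otimes\M_0$ be the indicator of $\{\|\Phi^{-1}\|\le m^2\}$. It commutes with $N$.

For a tuple $X$ and an element $Y=Ye_{11}$ of $\M$, define
\[
K(X,Y)=\sum_{a=1}^mp_a(X)\,Ye_{1a}.
\]
If $X$ is not commuting, monomials are evaluated in the order $X_1^{\alpha_1}\cdots X_d^{\alpha_d}$. Let $Y_1=\sum_be_{b1}g$, so that $\|Y_1\|\le\sqrt m$. Then
\[
K_0:=K\big(N,|\p|(N)^{-1}Y_1\big)=\Phi g .
\]
This operator has norm at most $\sqrt m$. It is invertible in $g\M g$, and its inverse $K_0^{-1}$ there has norm at most $m^2$.

Take a $\delta$-grid refining the $r$-grid. Apply Proposition \ref{schur} to each $Rz_C$ in its corner, and concatenate the resulting lists of projections $f_j$. Put
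\[
D=\sum_jt_{C_j}f_j,\qquad Q(\zeta)=D+\sum_{j<j'}\zeta^{j'-j}f_jRf_{j'}\quad(\zeta\in\C).
\]
Then $\|Q(1)-R\|_2\le3\delta$. Conjugate the tensor decomposition, $N$ and $g$ by one unitary so that $1_{C'}(N)=\sum_{C_j=C'}f_j$ for every cube $C'$ of the $\delta$-grid. Now $\|N-D\|\le\delta$ and $1_C(N)=z_C$.

The weight $w=\sum_CM_C^{-1}z_C$ commutes with $R$ and with every $f_j$. We have $\|(R-t_C)z_C\|\le r$, and $C^+$ has radius $2r$. Cauchy's estimates therefore give $\|p_a(R)w\|\le2^d$. Thus
\begin{equation}\label{upper}
\|K(R,wY)\|\le2^dm^{3/2}\qquad\text{whenever }\|Y\|\le\sqrt m.
\end{equation}

\smallskip
\emph{Step 2: a lower bound for $R$.}
We have $K(N,wY_1)=h(N)K_0$, where $h(x)=|\p(x)|/M_{C(x)}$. By Lemmas \ref{nodes} and \ref{growth}, this operator is bounded below by $\sigma_0=m^{-2}e^{-\eps\gamma k}$ on a projection of trace at least $1-2\eps$. If $\delta$ is small, $K(D,wY_1)$ is bounded below by $\sigma_0/2$ on the same projection.

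Consider the polynomial $F(\zeta)=\sigma^{-1}K(Q(\zeta),wY_1)$. The function $\psi=\frac12\tau(\log(1+F^*F))$ is subharmonic, because
\[
2\,\partial\bar\partial\psi=\tau\big((1+F^*F)^{-1}F'^*(1+FF^*)^{-1}F'\big)\ge0.
\]
Since $Q(0)=D$, there is $\zeta\in\mathbb T$ with
\[
\psi(\zeta)\ge\psi(0)\ge(1-2\eps)\log(\sigma_0/2\sigma).
\]
The unitary $U=\sum_j\zeta^jf_j$ commutes with $w$, and $Q(\zeta)=U^*Q(1)U$. Put $Y=UY_1$. Then $\sigma F(\zeta)=U^*K(Q(1),wY)$. In terms of the subadditive functional $\ell(X)=\tau(\log(1+|X|/\sigma))$, this gives
\[
\ell\big(K(Q(1),wY)\big)\ge(1-2\eps)\log(\sigma_0/2\sigma).
\]

Put $K=K(R,wY)$. Expand $Q(1)^\alpha-R^\alpha$ as a telescoping sum and apply H\"older's inequality. We obtain $\|K(Q(1),wY)-K\|_{2/k}\le c_k\delta$, where $c_k$ does not depend on $\delta$, the $f_j$ or $\zeta$. Since $\log(1+t)\le\frac k2t^{2/k}$, a small enough $\delta$ makes $\ell(K(Q(1),wY)-K)\le1$.

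Let $b=\tau(1_{[0,\sigma)}(|K|))$. Using \eqref{upper}, we conclude that
\[
(1-2\eps)\log(\sigma_0/2\sigma)-1\le\ell(K)\le\log2+(1-b)\log\big(1+2^dm^{3/2}/\sigma\big).
\]
Divide by $\gamma k$. As $\log m=o(k)$, we get $1-b\ge(1-2\eps)(1-\eps)-o(1)$. So $b\le4\eps$ for large $k$.

\smallskip
\emph{Step 3: the intertwiner.}
Put
\[
W=\frac{\sqrt m}{c_0\sigma}\,VKK_0^{-1}.
\]
Then $\|W\|\le2^dm^4/(c_0\sigma)$. Since $K=Kg$, the operator $WK_0$ equals $\frac{\sqrt m}{c_0\sigma}VK$.

For $f=\sum c_ap_a\in\mathcal P_k$, let $[f]=\sum c_ae_{a1}$. Then $K(X,Y')[f]=f(X)Y'$. Let $L=\lfloor\beta k\rfloor$. If $f\in\mathcal P_{k-L}$ and $|\alpha|\le L$, we have
\[
N^\alpha K_0[f]=K_0[z^\alpha f],\qquad T^\alpha VK[f]=VR^\alpha K[f]=VK[z^\alpha f].
\]
Let $\pi\in M_m(\C)\otimes1$ be the projection onto the coefficient vectors of $\mathcal P_{k-L}$. Its trace is at least $(1-\beta)^d\ge1-\eps$. We have shown that
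\begin{equation}\label{exact}
(T^\alpha W-WN^\alpha)K_0\pi=0\qquad(|\alpha|\le L).
\end{equation}

Let $q_0$ be the meet of $\pi$, of $1_{[\sigma,\infty)}(|K|)$ and of the kernel projection of $(1-e)K$. Then $\tau(q_0)\ge1-6\eps$ and $q_0\le g$. So the range projection $q$ of $K_0q_0$ also has trace at least $1-6\eps$. If $q_0\xi=\xi$, then
\[
\|WK_0\xi\|\ge\sqrt m\,\|\xi\|\ge\|K_0\xi\|.
\]
Thus $W$ is bounded below by $1$ on $q$.

Use \eqref{exact} for $|\alpha|\le L$ and the trivial bound $2\|W\|$ for $|\alpha|>L$. This verifies the hypothesis of Lemma \ref{criterion}, with
\[
\eta=2^{d+1}c_0^{-1}m^4e^{\gamma k}(1+\eps)^{-L}.
\]
By the choice of $\gamma$, $\eta\to0$ as $k\to\infty$. For large $k$ we therefore obtain a tuple $B$ similar to $N$ with $\|B\|\le1+3\eps$ and $\|B-T\|_2\le\eps+6\sqrt{6\eps}$. As $\eps$ was arbitrary, the proof is complete.
\end{proof}

\section{Closed similarity orbits and almost commuting matrices}\label{sec:proofs}

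It remains to compare normal tuples with different distributions. We do this by applying Theorem \ref{up} to nilpotent perturbations.

\begin{prop}\label{spread}
Let $\mu,\nu$ be measures on the closed unit polydisk as in Lemma \ref{order}, with $\mu$ non-pluripolar. Let $N_\mu,N_\nu$ be normal tuples with these distributions in a II$_1$ factor $\M$. Then $N_\mu\leadsto N_\nu$.
\end{prop}
\begin{proof}
Let $\Omega$ be the open polydisk of radius $1+\eps$. Consider finite decompositions $\mu=\sum\mu_j$ into positive measures, together with polynomial maps $h_j:\C\to\C^d$ such that $h_j(0)=0$ and $x+h_j(\zeta)\in\Omega$ for $x\in\supp\mu_j$ and $|\zeta|\le1$. Let $\mathcal K$ be the set of measures obtained by pushing $\mu_j\otimes d\zeta$ forward under $(x,\zeta)\mapsto x+h_j(\zeta)$ and summing over $j$. It is convex.

Let $f\in C(\overline\Omega)$ be real. The envelope $\hat f$ of (P4) is the infimum of countably many continuous functions $x\mapsto\int f(x+h(\zeta))\,d\zeta$. Here $h$ is a polynomial map with rational coefficients, and the function is defined on the open set where the disk stays in $\Omega$. Choose nearly optimal $h$'s on finitely many disjoint compact sets that carry almost all of $\mu$, and take $h=0$ elsewhere. With Lemma \ref{order}, this gives
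\[
\inf_{\kappa\in\mathcal K}\int f\,d\kappa\le\int\hat f\,d\mu\le\int\hat f\,d\nu\le\int f\,d\nu.
\]
By the Hahn--Banach theorem, $\nu$ lies in the weak closure of $\mathcal K$.

Take $\kappa\in\mathcal K$ close to $\nu$, and write $\M=M_l(\C)\otimes\M_0$. In $\M_0$, choose a normal tuple $N$ and projections $z_j$ commuting with it, with sum $1$, such that $\tau(z_jf(N))=\int f\,d\mu_j$ for all $f$. Let $J$ and $U$ be the nilpotent and cyclic shifts on $\C^l$, and put
\[
T'=1\otimes N+\sum_jh_j(J)\otimes z_j,\qquad N'=1\otimes N+\sum_jh_j(U)\otimes z_j.
\]
The tuple $T'$ is commuting and triangular, with diagonal entries $N$, so $\nu_{T'}=\mu$. By von Neumann's inequality, $\|T'\|\le1+\eps$. The tuple $N'$ is normal. As $l\to\infty$, its distribution tends to $\kappa$ and $\|T'-N'\|_2\to0$.

For suitable $\kappa$ and $l$, therefore, $T'$ is within $\eps$ in $\|\cdot\|_2$ of a unitary conjugate of $N_\nu$. Theorem \ref{up}, applied to $T'/(1+\eps)$, gives a tuple similar to $N_\mu$, of norm at most $(1+\eps)^2$, within $\eps$ of $T'$.
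\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $X^{(n)}=W_nSW_n^{-1}$ is bounded and tends strongly to $T$. For $t>0$,
\[
2\log\Delta(p(S))=2\log\Delta(p(X^{(n)}))\le\tau\big(\log(|p(X^{(n)})|^2+t)\big)\longrightarrow\tau\big(\log(|p(T)|^2+t)\big).
\]
Letting $t\to0$ gives (b). This argument needs no hypothesis on $\nu_S$. The equivalence of (b) and (c) follows from (B1) and Lemma \ref{order}.

Assume (b), and scale so that $S$ and $T$ consist of contractions. By Lemma \ref{order}, $\nu_T$ is also non-pluripolar. Proposition \ref{down}, Proposition \ref{spread} and Theorem \ref{up} give
\[
S\leadsto N_{\nu_S}\leadsto N_{\nu_T}\leadsto T.
\]
By Lemma \ref{trans}, $S\leadsto T$. This is (a), with the stated norm bound.
\end{proof}

\begin{proof}[Proof of Corollary \ref{complete}]
If $\nu_S=\nu_T$, Theorem \ref{main} describes the two orbits by the same inequalities. If the orbits are equal, then $\Delta(p(S))=\Delta(p(T))$ for all $p$, and (B1) applies. For (b), use Theorem \ref{up} and approximate $N$ in norm by normal tuples with finite spectrum.
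\end{proof}

\begin{proof}[Proof of Theorem \ref{matrices}]
For a simultaneously diagonalizable tuple $B$ of $n\times n$ contractions, add $\|A^{(n)}-B\|_2$ to the L\'evy--Prokhorov distance between $\nu_T$ and the eigenvalue distribution of $B$. Let $d_n$ be the infimum of these sums. It suffices to show that $\lim_\omega d_n=0$ for every free ultrafilter $\omega$.

The sequence $(A^{(n)})$ defines a commuting tuple $A$ in the II$_1$ factor $\prod_\omega M_n(\C)$, and $\nu_A=\nu_T$. Fix $0<\eps<1$. By Theorem \ref{up}, there is a tuple $X=WNW^{-1}$ with $\|X\|\le1+\eps$ and $\|X-A\|_2\le\eps$. Here $N$ can be taken to be a normal tuple of contractions with finite spectrum, whose distribution is within $\eps$ of $\nu_T$.

Lift the spectral projections of $N$ to obtain normal tuples $N^{(n)}$ of contractions. Lift $W$ to matrices $W_n$ with $\|W_n\|$ and $\|W_n^{-1}\|$ bounded. Lift $X$ to tuples $T^{(n)}$ of norm at most $1+\eps$. The monomials in $X^{(n)}=W_nN^{(n)}W_n^{-1}$ are uniformly bounded, and $\lim_\omega\|X^{(n)}-T^{(n)}\|_2=0$.

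Lemma \ref{renorm}, with $q=1$, gives tuples similar to $N^{(n)}$, of norm at most $1+3\eps$, whose distance to $T^{(n)}$ tends to $0$ along $\omega$. Dividing them by $1+3\eps$ shows that $\lim_\omega d_n=O(\eps)$.
\end{proof}

\begin{ques}
Does Theorem \ref{up} hold whenever $\nu_T$ vanishes on all algebraic hypersurfaces?
\end{ques}

\section{Taylor's functional calculus}\label{sec:taylor}

In this section, $\M$ need not be a factor. A \emph{continuous spectral ordering} for $T$ is a continuous surjection $\rho:[0,1]\to\prod_i\{|z|\le\|T_i\|\}$. Its algebra $\mathcal D$ is generated by the projections $P(T:\rho([0,t]))$. By \cite[Theorem 1.2]{CDSZ}, the last assertion of Theorem \ref{taylor} holds when $h$ is a polynomial. By \cite[Proposition 8.6]{CDSZ}, $\supp\nu_T$ lies in the Taylor spectrum.

We also use the naturality of Taylor's calculus \cite[Proposition 4.5]{T}: if $TV=VR$ for a bounded operator $V$, and $h$ is holomorphic near both Taylor spectra, then $h(T)V=Vh(R)$. In particular, $h_j(T)$ commutes with $\M'$ and so lies in $\M$.

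\begin{proof}[Proof of Theorem \ref{taylor}]
Let $r$ be small. Let $E$ be a Borel set of positive $\nu_T$-measure contained in a cube $C$ of the $r$-grid, and put $q=P(T:E)$. Lemma \ref{cube}, applied in $q\M q$, gives $TV=VR$ with $\|R-t_C\|\le r$. Expanding $h$ in a power series about $t_C$ gives $\|h(R)-h(t_C)\|\le cr$, where $c$ is independent of $r$, $C$ and $E$.

Since $h(T)V=Vh(R)$, Lemma \ref{quasi} shows that the joint Brown measure of $h(T)q$ is concentrated in the closed polydisk $B$ of radius $cr$ about $h(t_C)$. By (B2), $q\le P(h(T):B)$.

For compact $X$, take $E=C\cap h^{-1}(X)$, form the join over all cubes, and let $r\to0$. This yields
\[
P(T:h^{-1}(X))\le P(h(T):X).
\]
Taking traces gives $h_*\nu_T\le\nu_{h(T)}$ on compact sets, so these probability measures are equal. The two projections then have the same trace and coincide. Inner regularity extends the equality to Borel sets.

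Now let $l=1$. We have just seen that $|h|\le\|h(T)\|$ on $\supp\nu_T$. Extend $h|_{\supp\nu_T}$ to a continuous function $\tilde h$ on $\C^d$ with the same bound. Put
\[
\rho'(t)=\big(\rho(2t),\tilde h(\rho(2t))\big)\qquad(t\le\tfrac12),
\]
and continue $\rho'$ to a continuous spectral ordering for $T'=(T,h(T))$. Apply the first part to $z\mapsto(z,h(z))$. It shows that $P(T':\rho'([0,t]))$ equals $P(T:\rho([0,2t]))$ for $t\le\frac12$, and equals $1$ afterwards. So $\rho'$ has the same algebra $\mathcal D$ as $\rho$. Apply \cite[Theorem 1.2]{CDSZ} to the last entry of $T'$.
\end{proof}

\end{document}
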